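# Optimal mapping of spherically symmetric compact objects without an inner cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kocherlakota–Rezzolla (KR) extension of the Rezzolla–Zhidenko (RZ) framework describes a static, spherically symmetric spacetime by continued fractions. It applies outside a cutoff radius, cannot cross a surface where the metric is not analytic, and has an accuracy known from examples. Here we construct a continued-fraction parametrization free of these three restrictions. Its coefficients range over a cube, every point of which is a metric without spurious poles or horizons, and each truncation comes with an error bound valid from the centre to infinity. We prove that boson stars are mapped to relative error $\varepsilon$ with $O(\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1})$ parameters, and polytropic stars and massive-scalar naked singularities with $O(\ln^2\varepsilon^{-1})$. On the classes of metrics we consider, no continuous parametrization needs asymptotically fewer parameters, even by a constant factor. We derive corresponding bounds for the shadow radius, the Kepler frequency profile, the innermost stable circular orbit (ISCO) and the deflection angle. Finally, we exhibit a black hole with exponentially decaying hair for which the RZ error at order $n$ is at least $n^{-6}/18$, while ours is at most $\exp[-(\pi^2/2-o(1))\,n/\ln n]$.

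## I. Introduction

Gravitational-wave detections and horizon-scale images [1] now probe the geometry close to compact objects. Since many theories and models compete to explain these data, it is convenient to describe them all by one metric with adjustable coefficients. The RZ framework [2] does so for black holes (BHs), through continued fractions matched at the horizon. A few coefficients suffice for moderate deformations [3].

KR [4] extended this framework to horizonless objects. With 11 parameters they found relative errors of about $10^{-6}$ for many BHs. The horizonless cases were harder. Even on the region $r\geq2M$, the errors in the metric reach $4.3\times10^{-2}$ for the Janis–Newman–Winicour (JNW) naked singularity and $6\times10^{-2}$ for a boson star (Table III of [4]). KR also identified two limitations: objects that agree outside the cutoff cannot be told apart, and non-analytic metrics cannot be described globally. They suggested that multipoint approximants might help with the second.

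Later work has treated the allowed range of the coefficients, horizon-penetrating coordinates, wormholes, and the relations between different BH parametrizations [5–7]. There are also parametrized families for particular stellar interiors [8]. To our knowledge, none of these removes the two limitations with a proven accuracy. We do so here, and determine how many parameters the task requires.

Several of our tools are classical. The continued fraction is that of Schur and Nevanlinna [9], also used for analytic continuation in field theory [10]. The rule for the nodes is a weighted version of Leja's [11], and the lower bound adapts an argument of Fisher and Micchelli [12]. Mapping singular endpoints to the ends of a strip is the basis of sinc methods, where rates of the forms $e^{-c\sqrt n}$ and $e^{-cn/\ln n}$ are familiar [13]. In that setting, optimal formulas are known for algebraic endpoints [14]. For general log-concave weights, Hayakawa and Tanaka [15] showed that energy-minimizing nodes attain at least half the optimal exponent.

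The nodes in [14, 15] move when the order is raised, whereas a metric parametrization should keep its low-order coefficients fixed. We prove that a single nested sequence attains the full exponent. We then show, from the field equations, that the objects of interest satisfy the hypotheses.

The paper is organized as follows. Section II presents the framework, Sec. III treats observables, and Sec. IV treats specific spacetimes. Section V summarizes the results and their limits. The longer proofs and the comparison with RZ are in the appendices. We set $G=c=1$, and all results are analytical.

## II. A cutoff-free parametrization framework for spherically symmetric spacetimes

We write the line element in the affine, or quasi-global, gauge [16],

$$
ds^2=-N^2(\rho)\,dt^2+\frac{d\rho^2}{N^2(\rho)}+R^2(\rho)\,d\Omega_2^2 ,\qquad 0<\rho<\infty . \tag{1}
$$

Here $N\to1$ at infinity, and $\rho=0$ is the horizon, the centre or the singularity. In terms of the areal radius $r=R$ and the RZ function $B^2=-g_{tt}g_{rr}$, we have $d\rho=B\,dr$. Unlike $B$, both $N$ and $R$ are continuous across a thin shell. We measure the distance between two metrics by

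$$
d=\sup_{\rho>0}\max\{|\ln(N_1/N_2)|,\ |\ln(R_1/R_2)|\}. \tag{2}
$$

Let $x=\rho/(\rho+\ell)$, with $\ell$ a length scale. Interfaces such as stellar surfaces divide $0<x<1$ into finitely many layers. On a layer $(x_a,x_b)$ we introduce a coordinate and an envelope,

$$
y=\lambda\ln\frac{x-x_-}{x_+-x},\qquad
w=(x-x_a)^\alpha(x_b-x)^\beta e^{-\kappa\rho}, \tag{3}
$$

where $x_-\le x_a$, $x_+\ge x_b$, $\lambda\geq1$ and $\alpha,\beta,\kappa\ge0$. The strip $|\mathrm{Im}\,y|<\pi/2$ corresponds to a lens in the complex $x$-plane, with vertices $x_\pm$ and half-angle $\pi/(2\lambda)$. The closure of the layer in the real $y$-line is an interval $J$.

We call an end of the layer *singular* if it is a vertex of the lens, so that $J$ is unbounded there, and *regular* otherwise. The exponent at a regular end must be an integer. We allow $\kappa>0$ only when $x_b=x_+=1$, and then call that end a *tail*. The envelope must vanish at singular ends, at interfaces and at spatial infinity. It is holomorphic and bounded in the lens. On the layer $w\leq1$, and since $\ln w$ is concave in $x$, its superlevel sets are intervals.

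We next choose a continuous reference metric $(N_0,R_0)$ in closed form. It contains finitely many constants, such as the mass, which play the role of the RZ parameters $\epsilon,a_0,b_0$. The restrictions of $\ln(N/N_0)$ and $\ln(R/R_0)$ to the layers will be called *components* $F_c$, with $c=1,\dots,q$. Components known to vanish are omitted. For a fixed amplitude $K>0$, the class $\mathcal C$ consists of the metrics with

$$
F_c=K\,w_c\,g_c(y), \tag{4}
$$

where each $g_c$ is holomorphic in the strip, real on the real axis, and satisfies $|g_c|\le1$. No analyticity is required at a singular end.

Given distinct real nodes $y_1,y_2,\dots$ for a component $g=g^{(1)}$, we define its coefficients by

$$
a_k=g^{(k)}(y_k),\qquad
g^{(k+1)}=\frac{g^{(k)}-a_k}{\tau_k\,(1-a_kg^{(k)})},\qquad
\tau_k=\tanh\frac{y-y_k}{2}. \tag{5}
$$

Inverting these relations gives the continued fraction

$$
g^{(k)}=\frac{a_k+\tau_kg^{(k+1)}}{1+a_k\tau_kg^{(k+1)}}
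=a_k+\cfrac{(1-a_k^2)\,\tau_k}{a_k\tau_k+\cfrac{1}{g^{(k+1)}}}. \tag{6}
$$

We truncate it after $a_k$ by setting $g^{(k+1)}=0$. If $|a_k|=1$, the fraction terminates and we set the later coefficients to zero.

One rule places the nodes and shares them among the components. Suppose $n$ nodes have been chosen in total, and let $b_{c,n}$ be the product of the factors $\tau_k$ belonging to component $c$. The next node is placed at a component and point that attain

$$
e^{-L_n}:=\max_c\ \max_{y\in J_c}\ w_c(y)\,|b_{c,n}(y)| . \tag{7}
$$

The nodes depend only on the class, and raising the order leaves the earlier coefficients unchanged. By order $n$ we mean the truncation that uses the first $n$ nodes.

The efficiency of the scheme is governed by

$$
\mathcal N(L)=\sum_c\mathcal N_c(L),\qquad
\mathcal N_c(L)=\frac{2}{\pi^2}\int_{J_c}(L-Q_c)_+\,dy,\qquad Q_c=-\ln w_c , \tag{8}
$$

where $u_+=\max(u,0)$. For $L\geq\min Q$ this function is strictly increasing, and we denote its inverse by $\Lambda$.

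**Theorem 1.** *Suppose that at least one end is singular.*

*(i) Every point of $\Pi_n=[-1,1]^n$ defines a metric in $\mathcal C$. Every metric in $\mathcal C$ lies within distance $\varepsilon_n:=2Ke^{-L_n}$ of its order-$n$ truncation.*

*(ii) As $n\to\infty$, $L_n/\Lambda(n)\to1$.*

*(iii) Any scheme that assigns $n$ real parameters continuously to the metrics in $\mathcal C$, and reconstructs a metric from them by an arbitrary rule, has worst-case error at least $Ke^{-\Lambda(n)}$.*

To prove (i), note that $\tau_k$ maps the strip conformally onto the unit disc. By the Schwarz lemma, Eq. (5) preserves the bound $|g|\le1$, and so does Eq. (6). Every truncation therefore lies in $\mathcal C$. In particular, $N$ and $R$ are finite and positive for all $\rho>0$.

Since $\tau_k(y_k)=0$, the value $g(y_k)$ depends only on $a_1,\dots,a_k$. The difference between $g_c$ and its truncation thus vanishes at the retained nodes and is bounded by 2. The Schwarz lemma bounds it by $2|b_{c,n}|$, which proves (i). Parts (ii) and (iii) are proved in Appendix A.

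Part (iii) covers any scheme computed from $n$ sampled values, or from $n$ Taylor coefficients at points where the class is analytic. These data are continuous on $\mathcal C$ by Vitali's theorem.

We can evaluate Eq. (8) by writing $\int(L-Q)_+dy=\int_0^L|\{Q<s\}|\,ds$. At a singular end that is not a tail, with exponent $\alpha$, we have $Q=\alpha|y|/\lambda+O(1)$. This end contributes $\lambda s/\alpha+O(1)$ to the length of $\{Q<s\}$. In a tail, $Q$ grows as a constant times $e^{y/\lambda}$, and the contribution is $\lambda\ln s+O(1)$ for $s\geq1$. Summing over the ends of all components,

$$
\mathcal N(L)=\frac{L^2}{\pi^2}\sum_{\substack{\text{singular ends,}\\ \text{not tails}}}\frac{\lambda}{\alpha}
+\frac{2L\ln L}{\pi^2}\sum_{\text{tails}}\lambda+O(L). \tag{9}
$$

Replacing $L$ by $(1+o(1))L$ changes this by a factor $1+o(1)$. Theorem 1 therefore shows that

$$
n(\varepsilon)=(1+o(1))\,\mathcal N(\ln\varepsilon^{-1}) \tag{10}
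$$

parameters are both necessary and sufficient to map $\mathcal C$ with accuracy $\varepsilon$. The finitely many constants that specify the class do not affect this count.

If all ends are regular, part (i) still holds and convergence is geometric. Indeed, on the layers every factor $|\tau_k|$ is at most $\tau=\max_c\tanh(|J_c|/2)<1$. Some component has at least $n/q$ nodes, and applying Eq. (7) when its last node was chosen gives $e^{-L_n}\le\tau^{n/q-1}$.

## III. Bounding observables in the parametrization scheme

Let $E$ denote either $\ln(N_n/N)$ or $\ln(R_n/R)$, where the subscript marks the truncation. On $J$ we have $|E|\le\varepsilon_n$, and in the strip $|E|\le2K|w|$. By Cauchy's estimate, each $y$-derivative of $E$ is bounded on $J$ independently of $n$. On intervals of fixed length we may use the Landau–Kolmogorov inequality,

$$
\|E^{(j)}\|\le C\left(\|E\|+\|E\|^{1-j/k}\|E^{(k)}\|^{j/k}\right),\qquad j<k .
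$$

Taking $k$ large gives $\partial_y^jE=O(\varepsilon_n^{1-\theta})$ uniformly on $J$, for every $\theta\in(0,1)$.

Let $\mathcal I$ be a closed set of radii, possibly unbounded, at a positive distance from $\rho=0$ and from the interfaces. There $\rho\,dy/d\rho$ and its logarithmic derivatives in $\rho$ are bounded, so

$$
\sup_{\mathcal I}|(\rho\,\partial_\rho)^jE|=O(\varepsilon_n^{1-\theta}). \tag{11}
$$

In this section a prime denotes $\partial_\rho$. We assume the usual fall-off, $\rho^2(\ln N)'\to M>0$ and $\rho(\ln R)'\to1$.

### A. Shadow radius

A photon with impact parameter $\xi$ turns where $R/N=\xi$, so the shadow radius is $\xi_{\rm ps}=\inf R/N$. Whenever this is positive,

$$
|\ln(\xi_{{\rm ps},n}/\xi_{\rm ps})|\le2\varepsilon_n . \tag{12}
$$

If it vanishes, it also vanishes for every truncation. Equation (12) holds for any number of photon spheres.

### B. Kepler frequency and ISCO

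The angular velocity and specific angular momentum of a circular geodesic are given by

$$
\Omega_{\rm K}^2=\frac{N^2v^2}{R^2},\qquad
l^2=\frac{R^2v^2}{1-v^2},\qquad v^2=\frac{(\ln N)'}{(\ln R)'} . \tag{13}
$$

On compact subsets of $\mathcal I$ where $N',R'>0$, Eq. (11) gives a relative error $O(\varepsilon_n^{1-\theta})$ in $\Omega_{\rm K}$.

At large radii the relative error is $O(\varepsilon_n+\rho^2|E'|)$. If the outer exponent is $\beta>1$, Cauchy's estimate gives $|\rho E'|\le C\rho^{-\beta}$. Hence

$$
\rho^2|E'|\le C\min(\rho\,\varepsilon_n^{1-\theta},\rho^{1-\beta})\le C\varepsilon_n^{(1-\theta)(1-1/\beta)} . \tag{14}
$$

This controls the profile out to infinity. For a tail, the estimate holds with $\beta$ arbitrarily large.

The ISCO is a zero of $(l^2)'$, which involves two derivatives of the metric. Suppose this zero is simple and interior to a layer. By Eq. (11) with $j\le3$, the truncation has a unique nearby zero for large $n$. Its position and $\Omega_{\rm ISCO}$ have errors $O(\varepsilon_n^{1-\theta})$.

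### C. Gravitational lensing

Let $W=\ln(R/N)$. For a ray turning at $\rho_{\rm tp}\in\mathcal I$, put $U=W(\rho)-W(\rho_{\rm tp})$. Then

$$
\Delta\phi+\pi=2\int_{\rho_{\rm tp}}^\infty\frac{d\rho}{RN\sqrt{e^{2U}-1}} . \tag{15}
$$

We measure how far the ray is from being critical by

$$
\gamma=\inf_{\rho>\rho_{\rm tp}}\frac{\min(1,U)}{\min(1,\ln(\rho/\rho_{\rm tp}))}.
$$

This is positive if $W'(\rho_{\rm tp})>0$ and $U>0$ further out, and it stays bounded away from zero as $\rho_{\rm tp}\to\infty$.

Using Eq. (11) near the turning point and $|E|\le\varepsilon_n$ elsewhere, we obtain

$$
|U_n-U|\le C\varepsilon_n^{1-\theta}\min(1,\ln(\rho/\rho_{\rm tp}))\le\delta\min(1,U),\qquad \delta=C\varepsilon_n^{1-\theta}/\gamma .
$$

Now $\partial_U\ln(e^{2U}-1)\le2+1/U\le3/\min(1,U)$. For $\delta\le1/2$, the logarithm of the integrand in Eq. (15) therefore changes by at most $2\varepsilon_n+3\delta$. At equal turning points,

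$$
\left|\ln\frac{\Delta\phi_n+\pi}{\Delta\phi+\pi}\right|\le2\varepsilon_n+3\delta . \tag{16}
$$

This includes rays that cross a surface and pass through the interior of the object.

## IV. Characterizing compact objects in the parametrization scheme

We now show that the classes $\mathcal C$ contain the objects of interest, using the following criterion. Suppose each component $F$ is real analytic in its open layer, and that:

- at each regular end, $F/w$ is analytic;
- at each singular end, $F$ extends holomorphically to a small sector about the real axis, where $|F|\le C|w|$.

Choose the vertices close to the regular ends and $\lambda$ large. The lens then lies in the union of these end regions and a thin neighbourhood of the rest of the layer. Hence $F/w$ is bounded in the lens, and Eq. (4) holds for large enough $K$.

### A. Black holes and other closed-form solutions

In the absence of a tail, a convenient reference on each layer is

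$$
N_0=x^{1/2}X^{\sigma}e^{P(x)},\qquad R_0=(\rho+\ell)X^{\sigma'}e^{S(x)},\qquad X=1-z(1-x), \tag{17}
$$

with $z\le1$ and polynomials $P,S$. Already with $P=S=0$, it reproduces the standard forms of the following solutions [17].

| Spacetime | $\ell$ | $z$ | $\sigma$ | $\sigma'$ | Largest metric error in [4] |
|---|---|---|---|---|---|
| Reissner–Nordström | $r_+$ | $r_-/r_+$ | $1/2$ | $0$ | $0$ |
| Einstein–Maxwell–dilaton | $2M$ | $\bar q^2/2$ | $0$ | $1/2$ | $2.2\times10^{-2}$ |
| JNW | $2M/\nu$ | $1$ | $(\nu-1)/2$ | $(1-\nu)/2$ | $4.3\times10^{-2}$ |

Here $r_\pm$ are the horizon radii, and $\bar q$ and $\nu$ are the parameters used in [4]. Two of the least accurate cases there are thus exact with three dimensionless constants. This particular gain comes from the gauge and the reference alone.

### B. Boson stars

Consider a scalar field $\varphi(r)e^{-i\omega t}$ with a polynomial potential $\mathcal V=\mu^2\varphi^2+O(\varphi^3)$, even in $\varphi$ if $\omega\ne0$. Put $H=1-2m/r=N^2/B^2$ and absorb a factor $4\pi$ into the normalization of the field and potential. The field equations are [18]

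$$
\begin{aligned}
\partial_r\varphi&=\frac{\psi}{BH},&
\partial_r\psi&=-\frac{2\psi}{r}+\frac{B\mathcal V_{,\varphi}}{2}-\frac{\omega^2\varphi}{BH},\\
\partial_rm&=r^2\left[\frac{\psi^2+\omega^2\varphi^2}{B^2H}+\mathcal V\right],&
\partial_rB&=\frac{2r(\psi^2+\omega^2\varphi^2)}{BH^2}.
\end{aligned} \tag{18}
$$

A boson star is a solution with a regular centre, $B,H>0$, $\omega^2<\mu^2$, and $(\varphi,\psi,m,B)\to(0,0,M,1)$ at infinity. This includes the stable, unstable and excited mini boson stars.

The solution is analytic for $r>0$ because Eq. (18) is. Appendix B shows that $N$ and $R/\rho$ are analytic at the centre. It also shows that, with $\kappa=\sqrt{\mu^2-\omega^2}/4$ and a constant $c_0$,

$$
R=\rho+c_0+O(e^{-\kappa\,\mathrm{Re}\,\rho}),\qquad
N^2=1-\frac{2M}{\rho+c_0}+O(e^{-\kappa\,\mathrm{Re}\,\rho}) \tag{19}
$$

holomorphically in any sector of half-angle less than $\pi/2$ whose apex is far enough out.

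Let $h=\rho+c_0+c_1e^{-\kappa\rho}$, with $c_1$ so large that $h>\max(0,2M)$ for $\rho\ge0$. We take

$$
\begin{aligned}
N_0&=(1-2M/h)^{1/2}\,(1-e^{-\kappa\rho})^{\sigma}\exp[P(x)e^{-\kappa\rho}],\\
R_0&=h\,(1-e^{-\kappa\rho})^{\sigma'}\exp[S(x)e^{-\kappa\rho}].
\end{aligned} \tag{20}
$$

Set $(\sigma,\sigma')=(0,1)$, and choose linear $P,S$ so that both components are $O(x^2)$ at the centre. The criterion then holds on a single layer, with $w=x^2e^{-\kappa\rho}$. Equation (10) gives

$$
n(\varepsilon)=\left(\frac{4\lambda}{\pi^2}+o(1)\right)\ln\varepsilon^{-1}\,\ln\ln\varepsilon^{-1}. \tag{21}
$$

Every truncation has the exact mass and central redshift. It also retains $N\partial_\rho R=1$ and $\partial_\rho N=\partial_\rho^2R=0$ at the centre, so its curvature is bounded there.

The value of $\lambda$ may depend on the star. If we insert one artificial interface at a large radius, the inner layer has regular ends and contributes only $O(L)$ to Eq. (9). In the outer layer, Eq. (19) allows any $\lambda>1$. The coefficient in Eq. (21) can therefore be brought arbitrarily close to $4/\pi^2$ for every boson star.

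### C. Naked singularities with a massive scalar field

Now take $\omega=0$ and $\mu>0$, with the same conditions at infinity. Replace the regular centre by a singularity of JNW type, as studied in [19]. By this we mean that, for some $\nu<1$ and $\chi$, the vector

$$
u=\left(N^2R^2/\rho,\ \ \ln N-\tfrac{\nu}{2}\ln\rho,\ \ \varphi-\chi\ln\rho\right) \tag{22}
$$

has a finite limit at $\rho=0$, with positive first entry. Appendix B shows that $u$ is then holomorphic in a half-disc with $\mathrm{Re}\,\rho>0$, where $u-u(0)=O(|\rho|)$.

We use Eq. (20) with $(\sigma,\sigma')=(\nu/2,(1-\nu)/2)$, and constants $P,S$ that make the components vanish at $\rho=0$. The criterion holds with $w=xe^{-\kappa\rho}$ and both ends singular. Thus

$$
n(\varepsilon)=\left(\frac{2\lambda}{\pi^2}+o(1)\right)\ln^2\varepsilon^{-1}, \tag{23}
$$

with a relative error that is uniform down to the singularity.

### D. Fluid stars, gravastars and matched spacetimes

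Consider a relativistic polytrope of finite radius and index $s>0$. In terms of the log-enthalpy $\eta$, its rest-mass density and pressure are proportional to $(e^\eta-1)^s$ and $(e^\eta-1)^{s+1}$. Its energy density is a linear combination of the two. The metric is not analytic across the surface $\rho_s$, and for non-integer $s$ the interior solution itself has a branch point there.

Appendix B shows that the centre is analytic. It also shows that, in a sector at the surface, $\ln N$ and $\ln R$ are holomorphic and differ from linear functions by $O(|\rho_s-\rho|^2)$.

Outside the star we use the Schwarzschild metric. Inside we use Eq. (17) with $z=1$, $(\sigma,\sigma')=(-1/2,1)$, and cubic $P,S$ that match values and slopes at both ends. The criterion holds with $\alpha=\beta=2$, so

$$
n(\varepsilon)=\left(\frac{\lambda}{\pi^2}+o(1)\right)\ln^2\varepsilon^{-1}. \tag{24}
$$

Every truncation is $C^1$ at the surface, so no spurious shell appears.

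The two examples given by KR for their limitations are simpler. Inside a thin-shell gravastar [20], $R\propto\rho$ and $N^2$ is a positive quadratic polynomial. Inside the first Joshi–Malafarina–Narayan model [21], $N$ and $R$ are powers of $\rho$. In both cases Eq. (17) with $z=1$ leaves components that are analytic on the closed interior layer, and convergence is geometric.

## V. Discussion and Summary

We have constructed a parametrization that reaches the centre of a compact object and crosses its interfaces. Like the RZ scheme, it is a continued fraction whose coefficients do not change with the order. In addition, its parameter space is a cube with no excluded regions, its error is bounded at every order, and its parameter count is optimal, including the leading constant.

Removing the cutoff is not the only gain. Appendix C gives a BH with a smooth exterior on which the RZ error decreases no faster than a power of the order, while ours decreases almost geometrically.

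We note three limitations. First, optimality refers to the worst case over a class, and a particular solution may have a shorter description, as Sec. IV A shows. Second, the class must be specified. Its constants act as a prior, and we have proved that suitable $\lambda$ and $K$ exist for the objects in Secs. IV B–D without computing them. Third, Eqs. (21), (23) and (24) are asymptotic, so we make no claim about the error for a given boson star at exactly 11 parameters. Once a class is fixed, the bound at any order follows from the one-dimensional maximization in Eq. (7).

## Appendix A: Convergence rate and optimality

We use the kernel

$$
G(s)=-\ln\left|\tanh\frac s2\right|=2\sum_{k\ge0}\frac{e^{-(2k+1)|s|}}{2k+1},\qquad\int_{\mathbb R}G\,ds=\frac{\pi^2}{2}. \tag{A1}
$$

Each component lives on its own copy of the real line. Kernels vanish between different copies, and integrals include a sum over them. We number the nodes in the order they are chosen. Then $L_n$ is the minimum of $Q(y)+\sum_{j\le n}G(y-y_j)$ over $J=\bigsqcup J_c$, and is nondecreasing in $n$.

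Since $\mathcal N$ is convex, $\Lambda$ is concave and increasing, with $\Lambda(0)\ge0$ and $\Lambda(n)\to\infty$. Since $J$ is unbounded, $\mathcal N(L)/L\to\infty$, and so $\Lambda(n)=o(n)$.

### 1. Proof of Theorem 1(ii)

On $J$ we have $\sum_{j\le n}G(y-y_j)\ge(L_n-Q)_+$. Integration gives $n\ge\mathcal N(L_n)$, that is,

$$
L_n\le\Lambda(n). \tag{A2}
$$

For the opposite bound, the node rule gives

$$
T_n:=\sum_{k=0}^{n-1}L_k=\sum_{j\le n}Q(y_j)+\sum_{i<j\le n}G(y_i-y_j). \tag{A3}
$$

We bound this energy from below with a trial density, in the spirit of the duality argument of [15].

Let $G_m\le G$ be the sum of the first $m$ terms in Eq. (A1). Its Fourier transform lies between $0$ and $\pi^2/2$. Denote by $\langle\cdot,\cdot\rangle$ the positive semidefinite form with kernel $G_m$. Fix $D>0$, put $L=\Lambda(n)$, and define

$$
f(y)=\sup_{s\in J,\ |s-y|\le D}(L-Q(s))_+,\qquad
\zeta=1-\frac{2}{\pi^2}\int_{-D}^DG_m\,ds ,
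$$

with $f=0$ where the supremum is empty. Note that $\zeta\to0$ as $m,D\to\infty$.

Let $\mu=\sum_{j\le n}\delta_{y_j}$ and $\mu_0=(2/\pi^2)f\,dy$. From $\langle\mu-\mu_0,\mu-\mu_0\rangle\ge0$ we obtain

$$
T_n\ge\sum_{j\le n}\left[Q+G_m*\mu_0\right](y_j)-\tfrac12\langle\mu_0,\mu_0\rangle-\tfrac n2G_m(0). \tag{A4}
$$

Within distance $D$ of $y_j$ we have $f\ge(L-Q(y_j))_+$. Each term of the sum is therefore at least $Q+(1-\zeta)(L-Q)_+\ge(1-\zeta)L$.

In each component, the superlevel sets of $f$ are intervals, longer by at most $2D$ than those of $(L-Q)_+$. Also $f\le L$. Hence

$$
\tfrac12\langle\mu_0,\mu_0\rangle\le\frac1{\pi^2}\int f^2dy\le\frac1{\pi^2}\int_J(L-Q)_+^2\,dy+\frac{2qDL^2}{\pi^2}.
$$

The first term on the right equals $\int_0^L\mathcal N=nL-\int_0^n\Lambda$. Substituting in Eq. (A4),

$$
T_n\ge\int_0^n\Lambda(s)\,ds-\delta_n\,n\Lambda(n),\qquad
\delta_n=\zeta+\frac{2qD\Lambda(n)}{\pi^2n}+\frac{G_m(0)}{2\Lambda(n)}. \tag{A5}
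$$

For an integer $1\le k\le n$, Eq. (A2) gives $T_{n-k}\le\int_0^{n-k}\Lambda$. Concavity gives $\Lambda(s)\ge(s/n)\Lambda(n)$ for $s\le n$. Therefore

$$
kL_n\ge T_n-T_{n-k}\ge\left[k\left(1-\frac{k}{2n}\right)-\delta_nn\right]\Lambda(n).
$$

When $\delta_n\le1/2$, we choose $k=\lceil n\sqrt{2\delta_n}\rceil$ and find

$$
1-\sqrt{2\delta_n}-\frac1{2n}\le\frac{L_n}{\Lambda(n)}\le1 . \tag{A6}
$$

As $n\to\infty$, $\delta_n\to\zeta$. Letting $m,D\to\infty$ afterwards completes the proof.

### 2. Proof of Theorem 1(iii)

We use Pick's theorem in the following form [9, Ch. I]. Values prescribed at $k$ distinct points of the disc have a unique holomorphic interpolant of least supremum norm. It is a constant times a Blaschke product of degree at most $k-1$. By conformal mapping, the same holds in the strip.

Fix $L>\Lambda(n)$ and choose $k_c=\lceil\mathcal N_c(L)\rceil$ distinct real points in component $c$. Then $\sum k_c\ge n+1$. For real data $v$ at these points, let $g_c[v]$ be the minimal interpolants, with $g_c=0$ if $k_c=0$.

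By uniqueness, these functions are real on the real axis and odd in $v$. Each $\sup|g_c[v]|$ is a norm on the data of component $c$, and hence is continuous. Uniqueness and Montel's theorem then show that $g_c[v]$ depends continuously on $v$, locally uniformly in the strip.

Since the envelopes vanish at singular ends, Eq. (4) defines a continuous map from the sphere $\max_c\sup|g_c[v]|=1$ into $\mathcal C$. This sphere has dimension at least $n$. By the Borsuk–Ulam theorem, some pair $\pm v$ receives the same $n$ parameters.

For this $v$, one of the functions $g_c$ is a Blaschke product of degree $k\le k_c-1<\mathcal N_c(L)$. At real $y$, a factor with zero $s_j+it_j$ has squared modulus

$$
\frac{\cosh(y-s_j)-\cos t_j}{\cosh(y-s_j)+\cos t_j}\ge\tanh^2\frac{y-s_j}{2}.
$$

If $w_c|g_c|\le e^{-L}$ held throughout $J_c$, we would have $\sum_{j\le k}G(y-s_j)\ge(L-Q_c)_+$. Integration would give $k\ge\mathcal N_c(L)$, a contradiction.

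The two metrics are thus more than $2Ke^{-L}$ apart, and their common reconstruction misses one of them by more than $Ke^{-L}$. Letting $L\downarrow\Lambda(n)$ proves the claim.

## Appendix B: Complex continuation of the solutions

### 1. The tail

We use the standard stable-manifold integral equation [22] in a sector. Put $Y=(\varphi,\psi)$, $Z=(m-M,B-1)$ and $k=\sqrt{\mu^2-\omega^2}=4\kappa$. Equation (18) takes the form

$$
\partial_rY=[\mathsf A+\mathsf E(1/r,Y,Z)]\,Y,\qquad\partial_rZ=r^2\,\mathsf F(1/r,Y,Z).
$$

The constant matrix $\mathsf A$ has eigenvalues $\pm k$, with projectors $\mathsf P_\pm$. The functions $\mathsf E$ and $\mathsf F$ are holomorphic near the origin, $\mathsf E(0)=0$, and $\mathsf F=0$ when $Y=0$. The given solution satisfies

$$
\begin{aligned}
Y(r)&=e^{-k(r-r_1)}\mathsf P_-Y(r_1)+\int_{r_1}^re^{-k(r-s)}\mathsf P_-\mathsf EY\,ds-\int_r^\infty e^{-k(s-r)}\mathsf P_+\mathsf EY\,ds,\\
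Z(r)&=-\int_r^\infty s^2\,\mathsf F\,ds .
\end{aligned} \tag{B1}
$$

First regard $\mathsf E$ as a known function on the real axis, tending to zero. For large $r_1$, the first equation is a contraction both in the supremum norm and in the norm $\sup e^{3\kappa r}|Y|$. Hence $Y=O(e^{-3\kappa r})$ and $Z=O(r^2e^{-3\kappa r})$.

Next consider functions holomorphic in the sector $|\arg(r-r_1)|<\vartheta<\pi/2$ and continuous on its closure, with norm

$$
\max\{\sup e^{2\kappa\,\mathrm{Re}\,r}|Y|,\ \sup e^{\kappa\,\mathrm{Re}\,r}|Z|\}.
$$

Integrate along the segment from $r_1$ to $r$, and horizontally from $r$ to infinity. On these paths $|ds|\le\sec\vartheta\;d\,\mathrm{Re}\,s$.

In the unit ball, a variation of norm $\delta$ changes $\mathsf EY$ by at most $C\delta\,r_1^{-1}e^{-2\kappa\,\mathrm{Re}\,r}$, and $\mathsf F$ by at most $C\delta\,e^{-2\kappa\,\mathrm{Re}\,r}$. The map (B1) therefore has Lipschitz constant $O(r_1^{-1}+r_1^2e^{-\kappa r_1})$. It sends zero to an element of norm $O(e^{-\kappa r_1})$. For large $r_1$ it is a contraction of the ball and has a holomorphic fixed point.

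The same estimates give uniqueness on the real half-line, where the given solution lies in the ball. The fixed point is thus its continuation.

Finally, $\rho=r-c_0-\int_r^\infty(B-1)\,ds$. For $\rho$ in a translated sector, the map $r\mapsto\rho+c_0+\int_r^\infty(B-1)\,ds$ is a contraction of the disc $|r-\rho-c_0|\le1/\kappa$. Its fixed point is holomorphic in $\rho$. Together with $N^2=B^2H$, this yields Eq. (19).

### 2. Centres, singularities and surfaces

In each remaining case we bring the equations to the form

$$
u(t)=u(0)+t\,\mathcal T[u](t). \tag{B2}
$$

Here $\mathcal T$ is built from integrals along the segment $[0,t]$ and preserves holomorphy. It is bounded and Lipschitz for $u$ near $u(0)$, uniformly on small discs or on small half-discs with $\mathrm{Re}\,t>0$. For a small enough radius, Eq. (B2) is a contraction both there and on the real segment. The real solution therefore extends holomorphically, with $u-u(0)=O(|t|)$.

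*Boson-star centre.* Take $t=r$ and $u=(\varphi,\psi,m/r,B)$. Integrating Eq. (18), with the second equation written for $r^2\psi$, gives Eq. (B2) on a disc. Since $B(0)>0$, the function $\rho(r)$ has an analytic inverse.

*Naked singularity.* With $\Delta=N^2R^2$ and primes denoting $\partial_\rho$, the field equations imply [16]

$$
\Delta''=2-8R^2\mathcal V,\qquad[\Delta(\ln N)']'=-2R^2\mathcal V,\qquad(\Delta\varphi')'=\tfrac12R^2\mathcal V_{,\varphi}.
$$

Call the right-hand sides $S_1,S_2,S_3$. In the variables (22), $R^2=\rho^{1-\nu}u_1e^{-2u_2}$. Since $\rho^{1-\nu}\ln^j\rho$ is bounded on a half-disc, the $S_i$ are bounded and Lipschitz in $u$ there. Define

$$
I_1=\int_0^1(1-v)S_1\,dv,\qquad I_{2,3}=\int_0^1S_{2,3}\,dv ,
$$

with the integrands evaluated at $v\rho$. The existence of $u(0)$ fixes the integration constants, and we find

$$
u_1=u_1(0)+\rho I_1,\qquad u_2'=\frac{I_2-\nu I_1/2}{u_1},\qquad u_3'=\frac{I_3-\chi I_1}{u_1}.
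$$

One more integration gives Eq. (B2).

*Polytrope.* With energy density $e$, pressure $p$ and $N=N(\rho_s)\exp(-\eta)$, the structure equations are

$$
\partial_r\eta=-\frac{m+4\pi r^3p}{r(r-2m)},\qquad\partial_rm=4\pi r^2e .
$$

At the centre $\eta>0$, and $u=(\eta,m/r^2)$ obeys Eq. (B2) on a disc.

At the surface we use $t=\eta$ as the independent variable [23], with $u=(r,m)$. On a half-disc, $e$ and $p$ are holomorphic, with $e=O(1)$ and $p=O(|\eta|)$. Thus Eq. (B2) applies. Both $dr/d\eta$ and $d\rho/d\eta=N(1-2m/r)^{-1/2}dr/d\eta$ equal negative constants up to $O(|\eta|)$.

It follows that $\rho_s-\rho=c_s\eta+O(|\eta|^2)$ with $c_s>0$. Rouché's theorem inverts this relation near the surface for $|\arg(\rho_s-\rho)|\le\pi/4$. This gives the expansions used in Sec. IV D.

## Appendix C: Comparison with the Rezzolla–Zhidenko scheme

Consider the model BH with $B=1$, $\ell=r_0=2M$ and

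$$
N^2=x\left[1+\tfrac12(1-x)^3e^{-s}\right],\qquad s=\frac{x}{1-x}=\frac{\rho}{\ell}. \tag{C1}
$$

Our $x$ coincides here with the RZ coordinate. The RZ data are $\epsilon=a_0=0$ and $\tilde A=e^{-s}/2$.

Take the Schwarzschild reference, $w=(1-x)^3e^{-s}$, $\lambda=1$, $x_-=-1/9$ and $x_+=1$. The lens is the half-plane $\mathrm{Re}\,s>-1/10$, where $|w|<1.6$. The only component, $F=\frac12\ln(1+w/2)$, therefore has bounded $F/w$. Theorem 1 and Eq. (9) give

$$
\varepsilon_n=\exp\left[-\left(\frac{\pi^2}{2}+o(1)\right)\frac{n}{\ln n}\right]. \tag{C2}
$$

Now let $f_n$ be the RZ truncation of $2\tilde A$ obtained by setting the RZ coefficient $a_{n+1}$ to zero, with $n\ge3$. It matches $n$ Taylor coefficients of $e^{-s}$ at the horizon. Its type in $x$ is $[m/m]$ for $n=2m+1$, and $[(m-1)/m]$ for $n=2m$.

The Padé table of the exponential is normal, and the diagonal approximants of $e^{-s}$ are $p_m(-s)/p_m(s)$ [24], where

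$$
p_m(s)=\sum_{k=0}^m\frac{(m+k)!}{k!\,(m-k)!}\,s^{m-k},\qquad p_m=(4m-2)\,p_{m-1}+s^2p_{m-2}.
$$

Diagonal approximants are invariant under the change from $x$ to $s$, so $f_{2m+1}=p_m(-s)/p_m(s)$.

For $n=2m$, normality implies that the numerator–denominator pairs of degree at most $m$ in $s$ that match through order $2m-1$ form a two-dimensional space. It is spanned by $(p_m(-s),p_m(s))$ and $s\,(p_{m-1}(-s),p_{m-1}(s))$. The lower degree in $x$ forces the numerator to vanish at $s=-1$. Hence

$$
f_{2m}=\frac{p_m(-s)+c\,s\,p_{m-1}(-s)}{p_m(s)+c\,s\,p_{m-1}(s)},\qquad c=\frac{p_m(1)}{p_{m-1}(1)}\ge4m-2\ge6 .
$$

We evaluate these at $s_*=2m(m+1)$. For $j\le m$, the ratio of term $k+1$ to term $k$ in $p_j(s_*)$ is at most $1/[2(k+1)]$. Therefore

$$
\tfrac12s_*^j\le|p_j(-s_*)|\le s_*^j,\qquad p_j(s_*)\le\sqrt e\,s_*^j ,
$$

and so

$$
|f_{2m+1}(s_*)|\ge\frac1{2\sqrt e},\qquad|f_{2m}(s_*)|\ge\frac{c/2-1}{(c+1)\sqrt e}\ge\frac{2}{7\sqrt e}.
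$$

Since $s_*\ge4$ in the odd case and $s_*\ge12$ in the even case, both give $|f_n-e^{-s_*}|>1/6$. Moreover, $1-x=(1+s_*)^{-1}\ge n^{-2}$ at this point, and the bracket in Eq. (C1) is at most $3/2$. We conclude that, for $n\geq3$,

$$
\sup_{0<x<1}\left|\frac{N^2_{{\rm RZ},n}}{N^2}-1\right|\ge\frac{1}{18\,n^6}. \tag{C3}
$$

On this spacetime the RZ order must grow at least as $\varepsilon^{-1/6}$, whereas ours grows as $\ln\varepsilon^{-1}\ln\ln\varepsilon^{-1}$.
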